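\documentclass[epj]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Coupling-Independent Bounds on the $Z_R$ Mass in the Minimal Left-Right Symmetric Model from LHC Hadronic Resonance Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
The minimal left-right symmetric model predicts heavy gauge bosons $W_R^\pm$ and $Z_R$. When the right-handed neutrinos are too heavy to appear in $W_R$ decays, dilepton data have been used to bound $M_{Z_R}$, with reported limits between 4.9 and 6.1 TeV for $0.4\le g_R\le 1$. We derive stronger limits by comparing the $W_R$ analytically with benchmarks excluded by the LHC dijet and $tb$ searches. For CKM-like right-handed quark mixing and every $g_R$ in this range, we find $M_{Z_R}>6.9$ TeV if the right-handed neutrinos are heavier than the $W_R$, and $M_{Z_R}>6.3$ TeV for any neutrino masses. The scalar spectrum is arbitrary in both cases. We assume one scaling rule for the experimental limits and check it against published results. Without this rule, the two bounds are 6.6 TeV for $g_R\ge0.54$ and 6.3 TeV for $g_R\ge0.61$. We also give Run 3 dilepton limits that hold for any quark mixing.
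\PACS{
      {12.60.Cn}{Extensions of electroweak gauge sector} \and
      {14.70.Pw}{Other gauge bosons}
     }
}
\titlerunning{Coupling-Independent Bounds on the $Z_R$ Mass}
\maketitle

\section{Introduction}
\label{sec:intro}

The left-right symmetric model (LRSM) attributes the parity violation of the Standard Model (SM) to spontaneous symmetry breaking \cite{PS,MP,SM75}, and it contains the seesaw mechanism \cite{Mink,MS80}. Its new states include the gauge bosons $W_R^\pm$ and $Z_R$ and three right-handed neutrinos $N_R$. The standard collider probe is $pp\to W_R\to \ell N_R\to\ell\ell jj$ \cite{KS}. It reaches $M_{W_R}=6.4$ TeV for equal gauge couplings, $g_R=g_L$, and favorable neutrino masses \cite{ATLASKS}, but this resonant decay is closed for $M_{N_R}>M_{W_R}$.

Dilepton production through the $Z_R$ has been proposed as a way to cover that region \cite{Patra,Lindner}. The latest such analysis, by Lichtenstein, Neves, Queiroz and Silva \cite{LNQS}, uses the ATLAS Run 2 data \cite{ATLASll2} for $0.4\le g_R\le1$. Its limits on $M_{Z_R}$ run from 4.9 TeV at $g_R=0.55$ to 6.1 TeV at $g_R=1$. To our knowledge, 4.9 TeV is the largest bound stated so far for the whole interval. Run 3 has since raised the dilepton limits on the usual $Z'$ benchmarks to 4.8--5.5 TeV at ATLAS \cite{ATLASll3} and 5.1--5.9 TeV at CMS \cite{CMSll3}.

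The two boson masses are related, so a limit on the $W_R$ also constrains the $Z_R$. This was used for $g_R=g_L$ in \cite{MMR}, and $W_R$ limits for $g_R\neq g_L$ were studied in \cite{FOP}. The work closest to ours is that of Ferrando Solera, Pich and Vale Silva \cite{FPV}. They bound the total widths by taking all scalars to be light, and they connect dijet and dilepton limits through the mass relation. Allowing any right-handed quark mixing, they find $M_{W_R}>2$ TeV and $M_{Z_R}>4.2$ TeV in the triplet model. We use both of their ideas, together with the coupling-mass description of dijet searches of \cite{DY}.

In this work we consider the model and the coupling range of \cite{LNQS}. A small $g_R$ suppresses $W_R$ production but makes the $Z_R$ much heavier than the $W_R$. We show that the two effects nearly compensate, with the following results: {\bf (i)} if $M_{N_R}>M_{W_R}$, then $M_{Z_R}>6.9$ TeV for every coupling in the range and every scalar spectrum; {\bf (ii)} for arbitrary neutrino masses, $M_{Z_R}>6.3$ TeV; {\bf (iii)} if the quark mixing is also arbitrary, Run 3 dileptons give $M_{Z_R}>5.1$ TeV for $g_R\ge0.65$ and $M_{Z_R}>5.9$ TeV for $g_R\ge0.82$. Results (i) and (ii) exceed the limits of \cite{LNQS} at every coupling. The calculation is analytic, and it uses published mass limits in place of a simulation.

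Section \ref{sec:model} defines the model, and section \ref{sec:bosons} gives the masses, couplings and widths that we need. The LHC bounds are derived in section \ref{sec:pheno}, and we conclude in section \ref{sec:conc}. The decay channels are counted in appendix \ref{app}.

\section{Summary of the minimal left-right symmetric model}
\label{sec:model}

The electroweak group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with couplings $g_L$, $g_R$ and $g_{BL}$. The electric charge is $Q=I_{3L}+I_{3R}+Q_{BL}/2$. Each generation contains
\begin{align}
Q_L&\sim({\bf2},{\bf1},\tfrac13)\,, & Q_R&\sim({\bf1},{\bf2},\tfrac13)\,,\nonumber\\
\psi_L&\sim({\bf2},{\bf1},-1)\,, & \psi_R&\sim({\bf1},{\bf2},-1)\,,
\end{align}
where $\psi_R=(N_R,\ell_R)^T$. The scalars are
\begin{equation}
\Phi\sim({\bf2},{\bf2},0)\,,\quad \Delta_L\sim({\bf3},{\bf1},2)\,,\quad \Delta_R\sim({\bf1},{\bf3},2)\,.
\end{equation}
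The vacuum expectation value $\langle\Delta_R^0\rangle=v_R/\sqrt2$ breaks this group to that of the SM, whose hypercharge coupling obeys
\begin{equation}
\frac1{g_Y^2}=\frac1{g_R^2}+\frac1{g_{BL}^2}\,.
\label{eq:match}
\end{equation}
We neglect corrections of order $v^2/v_R^2$, where $v=246$ GeV. As in \cite{LNQS}, we take $g_L=0.65$ and $\sin^2\theta_W=0.23$, so that $g_Y^2=0.1262$. Throughout, $0.4\le g_R\le1$, which implies $g_{BL}<0.78$.

\section{Heavy gauge bosons, couplings and widths}
\label{sec:bosons}

The heavy boson masses are
\begin{equation}
M_{W_R}=\frac{g_Rv_R}{\sqrt2}\,,\qquad M_{Z_R}=v_R\sqrt{g_R^2+g_{BL}^2}\,.
\end{equation}
By (\ref{eq:match}), their ratio is
\begin{equation}
R(g_R)\equiv\frac{M_{Z_R}}{M_{W_R}}=\sqrt{\frac{2}{1-g_Y^2/g_R^2}}\,,
\label{eq:R}
\end{equation}
which decreases with $g_R$. The compensation mentioned in the introduction comes from the identity
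\begin{equation}
g_R^2R^2=8g_Y^2+\frac{2\,(g_R^2-2g_Y^2)^2}{g_R^2-g_Y^2}\,.
\label{eq:identity}
\end{equation}
It shows that $g_RR\ge2\sqrt2\,g_Y=1.0048$. The minimum is at $g_R=\sqrt2\,g_Y=0.502$, and $g_RR$ increases for larger couplings.

The charged current is
\begin{equation}
{\cal L}=\frac{g_R}{\sqrt2}W^+_{R\mu}\left(\bar u_R\gamma^\mu V^Rd_R+\bar N_R\gamma^\mu U^R\ell_R\right)+{\rm h.c.}\,,
\end{equation}
with unitary matrices $V^R$ and $U^R$. We leave $U^R$ arbitrary. Unless stated otherwise, $V^R$ has the moduli of the CKM matrix, so that $|V^R_{ud}|=0.974$. This pattern is predicted when charge conjugation or parity relates the two sectors \cite{MNNS,ST}. The current of \cite{LNQS} has $V^R=1$, for which the rates below are slightly larger.

We write the tree-level width of the $W_R$ as
\begin{equation}
\Gamma_{W_R}=n\,\frac{g_R^2M_{W_R}}{48\pi}\,.
\label{eq:width}
\end{equation}
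Appendix \ref{app} shows that quarks contribute 9 to $n$, leptons at most 3, and all bosonic channels together at most 1. For any scalar spectrum we therefore have
\begin{equation}
9\le n\le
\begin{cases}
10 & \text{if all } M_{N_R}>M_{W_R},\\
13 & \text{for any } M_{N_R}.
\end{cases}
\label{eq:n}
\end{equation}
The branching fractions into two quarks other than the top, and into $tb$, are
\begin{equation}
{\cal B}_{jj}=\frac6n\,,\qquad {\cal B}_{tb}=\frac{3|V^R_{tb}|^2}{n}\simeq\frac3n\,.
\label{eq:BR}
\end{equation}
The neutrino and scalar sectors thus affect these signals only through $n$.

The $Z_R$ couples to a field with strength
\begin{equation}
g_Y\left(\sqrt a\,I_{3R}-\frac{Q_{BL}}{2\sqrt a}\right),\qquad a\equiv\frac{g_R^2}{g_Y^2}-1\,.
\label{eq:Zcoup}
\end{equation}
Summing the squares over both chiralities gives $g_Y^2S_f$, where
\begin{equation}
S_{u,d}=\frac a4\mp\frac16+\frac1{18a}\,,\qquad S_e=\frac a4-\frac12+\frac1{2a}\,.
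\label{eq:S}
\end{equation}
Its width is $\Gamma_{Z_R}=T\,g_Y^2M_{Z_R}/24\pi$. We need it only for $a>1$, where appendix \ref{app} gives $T_{\min}\le T\le T_{\max}$ with
\begin{equation}
T_{\min}=\frac{11a}2-\frac32+\frac{13}{4a}\,,\quad T_{\max}=7a-1+\frac6a\,.
\label{eq:T}
\end{equation}

\section{Bounds from the LHC}
\label{sec:pheno}

Table \ref{tab:input} lists the hadronic limits that we use. Rows A, B and C enter the bounds, and the other rows serve as checks. Masses $M_{W_R}<2$ TeV are excluded for any spectrum by \cite{FPV}. We may therefore assume $M_{W_R}\ge2$ TeV, which is above the threshold of each of these searches.

\begin{table}
\caption{Observed 95\% C.L. lower mass limits at $\sqrt s=13$ TeV. The axial $Z'$ couples to quarks through $g_qZ'_\mu\bar q\gamma^\mu\gamma_5q$ and decays only to them. The sequential (SSM) bosons have SM couplings to fermions. The $W'_R$ has a right-handed coupling of strength $g_L$ and decays only to quarks.}
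\label{tab:input}
\centering
\begin{tabular}{llll}
\hline\noalign{\smallskip}
 & Search & Benchmark & Limit [TeV]\\
\noalign{\smallskip}\hline\noalign{\smallskip}
A & ATLAS $jj$ \cite{ATLASjj} & $Z'$, $g_q=0.2$ & 3.8\\
B & ATLAS $jj$ \cite{ATLASjj} & $W'_{\rm SSM}$ & 4.0\\
C & ATLAS $tb$ \cite{ATLAStb} & $W'_R$ & 4.6\\
\noalign{\smallskip}\hline\noalign{\smallskip}
 & ATLAS $jj$ \cite{ATLASjj} & $Z'$, $g_q=0.5$ & 4.6\\
 & ATLAS $jj$, 37 fb$^{-1}$ \cite{ATLASjj37} & $Z'$, $g_q=0.1$ & 2.1\\
 & ATLAS $jj$, 37 fb$^{-1}$ \cite{ATLASjj37} & $Z'$, $g_q=0.2$ & 2.9\\
 & CMS $jj$ \cite{CMSjj} & $Z'_{\rm SSM}$ & 2.9\\
 & CMS $jj$ \cite{CMSjj} & $W'_{\rm SSM}$ & 3.6\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\subsection{Comparison with the benchmarks}

A narrow vector boson of mass $M$, with chiral couplings $\lambda_{L,R}$ to a pair $q\bar q'$, has the leading-order cross section
\begin{align}
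\sigma&=\frac{\pi}{6s}\sum_{q\bar q'}(\lambda_L^2+\lambda_R^2)\,w_{q\bar q'}\,,\nonumber\\
w_{q\bar q'}&=2\int_\tau^1\frac{dx}{x}\,q(x)\,\bar q'(\tau/x)\,,\qquad \tau=\frac{M^2}{s}\,.
\label{eq:sigma}
\end{align}
The dominant QCD corrections are common to all color-singlet vectors of the same mass and cancel in the comparisons below. We neglect collisions of two sea partons of the heavier flavors, a percent-level effect at these masses. As in the benchmarks, interference with the background is omitted.

Equations (\ref{eq:BR}) and (\ref{eq:sigma}), summed over both charges, give
\begin{equation}
\sigma(W_R\to jj)\ge\frac{\pi}{3s}\,g_{jj}^2\,(w_{u\bar d}+w_{d\bar u})\,,
\end{equation}
where
\begin{equation}
g_{jj}\equiv g_R\,|V^R_{ud}|\sqrt{\frac{3}{2n}}\,.
\label{eq:gjj}
\end{equation}
For the axial $Z'$ we have $\lambda_L^2+\lambda_R^2=2g_q^2$. Its dijet branching fraction is at most one, so
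\begin{equation}
\sigma(Z'\to jj)\le\frac{\pi}{3s}\,g_q^2\,(w_{u\bar u}+w_{d\bar d})\,.
\end{equation}
The difference between the two luminosities factorizes:
\begin{align}
&w_{u\bar d}+w_{d\bar u}-w_{u\bar u}-w_{d\bar d}\nonumber\\
&\qquad=2\int_\tau^1\frac{dx}x\,[u-d](x)\;[\bar d-\bar u](\tau/x)\,.
\label{eq:lumi}
\end{align}
The proton has $u>d$, and Drell--Yan data show $\bar d>\bar u$ at the antiquark momentum fractions that dominate the integral, roughly 0.05--0.3 \cite{NuSea,SeaQuest}. We use only the resulting positive sign of (\ref{eq:lumi}). The $W_R$ dijet rate is then at least that of a $Z'$ with $g_q=g_{jj}$. The acceptances agree as well, because the selection does not distinguish the two jets, and both symmetrized angular distributions are $1+\cos^2\theta^*$.

The benchmarks B and C are produced by the same partons as the $W_R$. They correspond to $g_R=g_L$ with $n=12$ and $n=9$, respectively. Each hadronic rate is proportional to $g_R^2/n$, so the $W_R$ has the rates of a $W'_R$ with coupling
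\begin{equation}
g_{tb}\equiv\frac{3g_R}{\sqrt n}\,.
\label{eq:gtb}
\end{equation}

\subsection{Bounds without interpolation}

The $W_R$ rate reaches that of benchmark A, B or C when $g_R$ reaches
\begin{equation}
g_A=\frac{0.2}{|V^R_{ud}|}\sqrt{\frac{2n}3}\,,\quad
g_B=g_L\sqrt{\frac n{12}}\,,\quad
g_C=\frac{g_L\sqrt n}{3}\,.
\end{equation}
These couplings are $(0.530,\,0.593,\,0.685)$ for $n=10$ and $(0.605,\,0.677,\,0.781)$ for $n=13$. Above each of them, the corresponding row of table \ref{tab:input} is a lower limit on $M_{W_R}$.

Since $R$ decreases, the weakest bound on $M_{Z_R}$ in each interval occurs at its upper end. For $g_A\le g_R\le1$ we obtain
\begin{equation}
\frac{M_{Z_R}}{\rm TeV}>\min\{3.8\,R(g_B),\;4.0\,R(g_C),\;4.6\,R(1)\}\,.
\end{equation}
The entries are $(6.71,\,6.62,\,6.96)$ for $n=10$ and $(6.31,\,6.35,\,6.96)$ for $n=13$. A smaller $n$ only raises the rates. Hence
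\begin{align}
M_{Z_R}&>6.6\text{ TeV} && (g_R\ge0.54,\ M_{N_R}>M_{W_R})\,,\nonumber\\
M_{Z_R}&>6.3\text{ TeV} && (g_R\ge0.61,\ \text{any }M_{N_R})\,.
\label{eq:nointerp}
\end{align}

\subsection{Bounds for the whole coupling range}

To treat couplings below those of the benchmarks, we adopt the following \emph{scaling rule}. If a search excludes a coupling $g_0$ up to a mass $M_0$, then it excludes a coupling $g<g_0$ at least up to
\begin{equation}
M=M_0\,g/g_0\,.
\label{eq:rule}
\end{equation}
Since $M_{W_R}/g_R=v_R/\sqrt2$, the rule says that the limit on $v_R$ does not weaken when the boson becomes lighter. It is an assumption about the experimental exclusion curves, which we have not digitized. We apply it to row A between 2 and 3.8 TeV and to row C between 3.8 and 4.6 TeV.

The published limits allow two checks. First, the rule requires the ratio of mass limit to coupling to grow as the coupling decreases. It does so in all three dijet analyses. The ratio $M/g_q$ rises from 9.2 to 19 TeV in \cite{ATLASjj}, and from 14.5 to 21 TeV in \cite{ATLASjj37}. In \cite{CMSjj}, the $W'_{\rm SSM}$ has $g_{jj}=0.224$, giving 16.1 TeV. The $Z'_{\rm SSM}$ has $\lambda_L^2+\lambda_R^2=0.079$ for up quarks and $0.102$ for down quarks, with ${\cal B}_{jj}=0.62$. As $w_{u\bar u}>w_{d\bar d}$, its equivalent coupling is at most 0.167, giving at least 17.3 TeV.

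Second, several points on the lines (\ref{eq:rule}) are excluded independently of the rule. The line from row A is $M=19\,g_{jj}$ TeV. Its part between 2.0 and 2.1 TeV has $g_{jj}>0.1$ and is excluded by \cite{ATLASjj37}. Its part between 3.2 and 3.3 TeV has $g_{jj}>0.167$ and is excluded by CMS, which also rules out the $Z'_{\rm SSM}$ in the window 3.1--3.3 TeV, although not between 2.9 and 3.1 TeV \cite{CMSjj}. On the line from row C, the point with the rate of the $W'_{\rm SSM}$ lies at 3.98 TeV and is excluded by row B.

Inserting (\ref{eq:gjj}) and (\ref{eq:gtb}) into the rule gives
\begin{equation}
\frac{M_{W_R}}{\rm TeV}>\max\big\{\min(k_Ag_R,\,3.8),\;\min(k_Cg_R,\,4.6)\big\}\,,
\label{eq:MW}
\end{equation}
where
\begin{equation}
k_A=\frac{3.8}{g_A}=\frac{22.67}{\sqrt n}\,,\qquad k_C=\frac{4.6}{g_C}=\frac{21.23}{\sqrt n}\,.
\end{equation}
Multiplication by $R(g_R)$ gives the bound on $M_{Z_R}$ at each coupling. Table \ref{tab:bounds} lists some values.

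We now minimize over $g_R$. Let $g_*=3.8/k_C$. For $9\le n\le13$ we have $g_A<g_*<g_C<1$ and $g_*>\sqrt2\,g_Y$, so there are four intervals. With masses in TeV, the bound on $M_{Z_R}$ behaves as follows.
\begin{enumerate}
\item For $g_R\le g_A$ it equals $k_Ag_RR$. By (\ref{eq:identity}), this is at least $2\sqrt2\,g_Yk_A=22.77/\sqrt n$.
\item For $g_A\le g_R\le g_*$ it equals $3.8R$, which decreases to $3.8R(g_*)$.
\item For $g_*\le g_R\le g_C$ it equals $k_Cg_RR$. This increases from $3.8R(g_*)$, because $g_*>\sqrt2\,g_Y$.
\item For $g_C\le g_R\le1$ it equals $4.6R$, which decreases to $4.6R(1)=6.96$.
\end{enumerate}
Using $g_Y^2/g_*^2=3.94/n$ in (\ref{eq:R}), we find for all $0.4\le g_R\le1$
\begin{equation}
\frac{M_{Z_R}}{\rm TeV}>\min\left\{\frac{22.77}{\sqrt n},\;\frac{5.374}{\sqrt{1-3.94/n}},\;6.96\right\}.
\label{eq:master}
\end{equation}
The entries are $(7.20,\,6.90,\,6.96)$ for $n=10$ and $(6.32,\,6.44,\,6.96)$ for $n=13$. Together with (\ref{eq:n}), this gives our main result:
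\begin{equation}
\boxed{\;
M_{Z_R}>
\begin{cases}
6.9\text{ TeV} & \text{if all } M_{N_R}>M_{W_R},\\
6.3\text{ TeV} & \text{for any } M_{N_R}.
\end{cases}}
\label{eq:main}
\end{equation}
Each excluded point is tested against a single 95\% C.L. limit, and no statistical combination is made.

\begin{table}
\caption{Lower bounds in TeV from (\ref{eq:MW}) and (\ref{eq:R}), rounded down, for any scalar spectrum. The last column shows the dilepton bounds quoted in \cite{LNQS}. The last row is the minimum over $0.4\le g_R\le1$.}
\label{tab:bounds}
\centering
\begin{tabular}{lccccc}
\hline\noalign{\smallskip}
 & \multicolumn{2}{c}{$M_{N_R}>M_{W_R}$} & \multicolumn{2}{c}{any $M_{N_R}$} & Ref.~\cite{LNQS}\\
$g_R$ & $M_{W_R}$ & $M_{Z_R}$ & $M_{W_R}$ & $M_{Z_R}$ & $M_{Z_R}$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
0.40 & 2.8 & 8.8 & 2.5 & 7.7 & 5.4\\
0.50 & 3.5 & 7.2 & 3.1 & 6.3 & --\\
0.55 & 3.8 & 7.0 & 3.4 & 6.4 & 4.9\\
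0.65 & 4.3 & 7.3 & 3.8 & 6.4 & 5.4\\
0.80 & 4.6 & 7.2 & 4.6 & 7.2 & --\\
1.00 & 4.6 & 6.9 & 4.6 & 6.9 & 6.1\\
\noalign{\smallskip}\hline\noalign{\smallskip}
all & 2.8 & {\bf 6.9} & 2.5 & {\bf 6.3} & 4.9\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

The inputs are rounded to 0.1 TeV, which leaves an uncertainty of about 0.1 TeV in (\ref{eq:main}). The bounds also inherit the parton-distribution uncertainty of the benchmarks. Since the rates scale as $1/n$, a small fractional change $\delta$ in a rate moves (\ref{eq:MW}) by a fraction of at most $\delta/2$.

The large widths at $g_R\simeq1$ do not enter the comparison. The signal at partonic energy $\hat s$ is proportional to
\begin{equation}
\frac{g_R^4}{(\hat s-M_{W_R}^2)^2+(n\,g_R^2M_{W_R}^2/48\pi)^2}\,,
\end{equation}
so raising $g_R$ or lowering $n$ never removes events at any invariant mass. We thus need the narrow-width approximation only for $g_R\le g_C$. There $\Gamma/M\le3.1\%$ for $n=10$ and $\Gamma/M\le5.3\%$ for $n=13$, against $2.5\%$ for benchmark C at tree level. If the larger width for $n=13$ cost 10\% of the $tb$ sensitivity, the second entry of (\ref{eq:master}) would become 6.30, and (\ref{eq:main}) would be unchanged.

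Stronger limits are known at particular points of the parameter space. For $g_R=g_L$ and $n=9$, row C and the mass relation give 7.8 TeV directly. Where the $\ell\ell jj$ search \cite{ATLASKS} has its full reach, it is stronger still. The new content of (\ref{eq:main}) is that it holds for all couplings in the range and for all spectra.

\subsection{Dileptons and arbitrary quark mixing}

The dijet part of (\ref{eq:MW}) holds for any unitary $V^R$ if $k_A$ is multiplied by $|V^R_{ud}|/0.974$. It is lost when $V^R_{ud}$ is small. The dilepton channel is then useful, because it does not involve $V^R$.

The dilepton rate is proportional to $c_uw_{u\bar u}+c_dw_{d\bar d}$ \cite{CDDT}, with $c_q=g_Y^2S_qS_e/T$ for the $Z_R$. We measure these coefficients in units of those of the $E_6$ boson $Z'_\psi$, which has $c_u=c_d=g_Y^2/162$:
\begin{equation}
\hat c_q=162\,S_qS_e/T\,.
\end{equation}
In these units the $Z'_{\rm SSM}$ has $(\hat c_u,\hat c_d)=(3.08,\,3.96)$ \cite{CMSll3}. As a check, for $g_R=g_L$ and decays to SM fermions only we obtain $(1.77,\,3.09)$. The left-right benchmark tabulated in \cite{CMSll3} has $(1.76,\,3.09)$.

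The smallest rate corresponds to $T=T_{\max}$, for which
\begin{equation}
\frac{d}{da}\,\frac{S_e}{T_{\max}}=\frac{13a^2-16a-10}{4\,(7a^2-a+6)^2}\,.
\end{equation}
This is positive for $a\ge2$, where $S_u$ and $S_d$ also increase. Both $\hat c_q$ therefore grow with $g_R$ for $g_R\ge0.65$. Their values are $(1.20,\,2.10)$ at $g_R=0.65$ and $(3.42,\,4.65)$ at $g_R=0.82$. These exceed the coefficients of the $Z'_\psi$ and of the $Z'_{\rm SSM}$, respectively, so the rates are larger for any parton distributions.

CMS excludes these two benchmarks below 5.1 and 5.9 TeV \cite{CMSll3}. In the narrow-width treatment used there, we obtain for any $V^R$ and any spectrum
\begin{equation}
M_{Z_R}>
\begin{cases}
5.1\text{ TeV} & \text{for } g_R\ge0.65,\\
5.9\text{ TeV} & \text{for } g_R\ge0.82.
\end{cases}
\label{eq:dilepton}
\end{equation}

The limits (\ref{eq:dilepton}) lie below the Run 2 values quoted in \cite{LNQS} at $g_R=0.65$ and $g_R=1$, although they use more data. We can test the first of those values directly. The largest rate corresponds to $T=T_{\min}$, which gives $(\hat c_u,\hat c_d)=(1.69,\,2.95)$ at $g_R=g_L$. This is at most 0.75 of the $Z'_{\rm SSM}$ rate, with a similar width. ATLAS excluded the $Z'_{\rm SSM}$ only up to 5.1 TeV in Run 2 \cite{ATLASll2}. With the signal normalization of ATLAS, those data therefore cannot exclude this $Z_R$ up to 5.4 TeV. The difference may come from the parton distributions, or from the fiducial cut $m_{\ell\ell}>M-2\Gamma$ of \cite{ATLASll2}, which is not among the cuts listed in \cite{LNQS}. Table \ref{tab:bounds} nevertheless takes the values of \cite{LNQS} as quoted.

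\section{Conclusions}
\label{sec:conc}

Heavy right-handed neutrinos close the leptonic decays of the $W_R$, but they leave it visible in dijets and in $tb$. At least $9/13$ of all $W_R$ decays are into quarks, whatever the spectrum. When a small $g_R$ weakens these signals, the ratio $M_{Z_R}/M_{W_R}$ grows and keeps the $Z_R$ heavy.

For CKM-like mixing and $0.4\le g_R\le1$, this raises the coupling-independent bound on $M_{Z_R}$ from 4.9 TeV to 6.9 TeV in the region $M_{N_R}>M_{W_R}$, and to 6.3 TeV for any neutrino masses. These values use the scaling rule (\ref{eq:rule}), whereas the bounds (\ref{eq:nointerp}) do not. For $g_R=g_L$ and heavy neutrinos, our limit of 7.3 TeV is above the 6.5 TeV reach projected at the High-Luminosity LHC for the $Z'_{\rm SSM}$ \cite{HL}, which has the larger dilepton rate.

We have not shown that (\ref{eq:main}) holds for arbitrary $V^R$. In that case our result is the weaker bound (\ref{eq:dilepton}). A $Z_R$ found below about 6 TeV would thus point to right-handed quark mixing far from the CKM pattern, or to a model beyond the minimal one.

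\appendix
\section{The decay channels of the heavy gauge bosons}
\label{app}

We count two-body decays at tree level, following the method of \cite{FPV}. SM masses are neglected, and longitudinal $W$ and $Z$ bosons are replaced by their Goldstone bosons. A vector of mass $M$ with coupling $\lambda$ has the partial width $\lambda^2M/24\pi$ into a massless chiral fermion pair. The width into a pair of complex scalars is half of this.

For the $W_R$ we have $\lambda=g_R/\sqrt2$, so each fermion doublet of $SU(2)_R$ contributes 1 to $n$ in (\ref{eq:width}). The quarks give $3\sum_{ij}|V^R_{ij}|^2=9$. The rows $i=u,c$ account for 6 of these units, for any unitary $V^R$. The leptons give
\begin{equation}
\sum_{i:\,x_i<1}(1-x_i)^2\left(1+\frac{x_i}2\right)\le3\,,\qquad x_i=\frac{M_{N_i}^2}{M_{W_R}^2}\,,
\end{equation}
where $U^R$ has dropped out by unitarity.

The bidoublet consists of two complex $SU(2)_R$ doublets, and it contributes $2\times\frac12=1$ when massless. Rotating to the mass eigenstates preserves the sum of the squared couplings, and nonzero masses reduce the phase space. Its contribution, which includes $W_R\to WZ$ and $W_R\to Wh$, is therefore at most 1.

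The triplets do not contribute. The field $\Delta_L$ is an $SU(2)_R$ singlet. Every cubic vertex joining a $W_R$ to $\Delta_R$ contains either a second $W_R$ or its Goldstone boson $\Delta_R^\pm$, so these decays are closed up to mixings of order $v/v_R$. This establishes (\ref{eq:n}) and (\ref{eq:BR}).

For the $Z_R$, the couplings (\ref{eq:Zcoup}) give the following contributions to $T$ in the massless limit:
\begin{align}
\text{SM fermions}:&\quad 9(S_u+S_d)+3S_e+\frac3{4a}\nonumber\\
&\quad=\frac{21a}4-\frac32+\frac{13}{4a}\,,\nonumber\\
WW\text{ and }Zh:&\quad a/4\,,\nonumber\\
\text{second doublet}:&\quad a/4\,,\nonumber\\
N_RN_R:&\quad \tfrac34\,(a+2+1/a)\,,\nonumber\\
\Delta_L:&\quad 3/(2a)\,,\nonumber\\
\Delta_R^{++}\Delta_R^{--}:&\quad \tfrac12\,(a-2+1/a)\,.
\end{align}
The channel $W_R^+W_R^-$ is closed for $a>1$, where $R<2$. The neutral component of $\Delta_R$ would have to be accompanied by a second $Z_R$. The first two channels in the list are always open, and their sum is $T_{\min}$. The sum of all six is $T_{\max}$.

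\begin{thebibliography}{99}

\bibitem{PS} J.~C.~Pati and A.~Salam, Phys. Rev. D {\bf 10}, 275 (1974).

\bibitem{MP} R.~N.~Mohapatra and J.~C.~Pati, Phys. Rev. D {\bf 11}, 2558 (1975).

\bibitem{SM75} G.~Senjanovi\'c and R.~N.~Mohapatra, Phys. Rev. D {\bf 12}, 1502 (1975).

\bibitem{Mink} P.~Minkowski, Phys. Lett. B {\bf 67}, 421 (1977).

\bibitem{MS80} R.~N.~Mohapatra and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 44}, 912 (1980).

\bibitem{KS} W.-Y.~Keung and G.~Senjanovi\'c, Phys. Rev. Lett. {\bf 50}, 1427 (1983).

\bibitem{ATLASKS} ATLAS Collaboration, Eur. Phys. J. C {\bf 83}, 1164 (2023) [arXiv:2304.09553].

\bibitem{Patra} S.~Patra, F.~S.~Queiroz and W.~Rodejohann, Phys. Lett. B {\bf 752}, 186 (2016) [arXiv:1506.03456].

\bibitem{Lindner} M.~Lindner, F.~S.~Queiroz and W.~Rodejohann, Phys. Lett. B {\bf 762}, 190 (2016) [arXiv:1604.07419].

\bibitem{LNQS} G.~Lichtenstein, M.~J.~Neves, F.~Queiroz and R.~C.~Silva, {\it Updated Bounds on the Minimal Left-Right Symmetric Model from LHC Dilepton Resonance Searches}, arXiv:2507.10684.

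\bibitem{ATLASll2} ATLAS Collaboration, Phys. Lett. B {\bf 796}, 68 (2019) [arXiv:1903.06248].

\bibitem{ATLASll3} ATLAS Collaboration, {\it Search for high-mass dilepton resonances in $pp$ collisions at $\sqrt s=13.6$ TeV combined with 13 TeV results using the ATLAS detector}, arXiv:2607.28334.

\bibitem{CMSll3} CMS Collaboration, {\it Search for resonant new phenomena in high-mass dilepton final states at $\sqrt s=13.6$ TeV and combination with 13 TeV results}, arXiv:2612.24851.

\bibitem{MMR} O.~Mattelaer, M.~Mitra and R.~Ruiz, arXiv:1610.08985.

\bibitem{FOP} M.~Frank, \"O.~\"Ozdal and P.~Poulose, Phys. Rev. D {\bf 99}, 035001 (2019) [arXiv:1812.05681].

\bibitem{FPV} S.~Ferrando Solera, A.~Pich and L.~Vale Silva, {\it Direct bounds on Left-Right gauge boson masses at LHC Run 2}, JHEP {\bf 02}, 027 (2024) [arXiv:2309.06094]; see also arXiv:2409.18552.

\bibitem{DY} B.~A.~Dobrescu and F.~Yu, Phys. Rev. D {\bf 88}, 035021 (2013) [arXiv:1306.2629].

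\bibitem{MNNS} A.~Maiezza, M.~Nemev\v{s}ek, F.~Nesti and G.~Senjanovi\'c, Phys. Rev. D {\bf 82}, 055022 (2010) [arXiv:1005.5160].

\bibitem{ST} G.~Senjanovi\'c and V.~Tello, Phys. Rev. Lett. {\bf 114}, 071801 (2015) [arXiv:1408.3835].

\bibitem{ATLASjj} ATLAS Collaboration, JHEP {\bf 03}, 145 (2020) [arXiv:1910.08447].

\bibitem{ATLAStb} ATLAS Collaboration, JHEP {\bf 12}, 073 (2023) [arXiv:2308.08521].

\bibitem{ATLASjj37} ATLAS Collaboration, Phys. Rev. D {\bf 96}, 052004 (2017) [arXiv:1703.09127].

\bibitem{CMSjj} CMS Collaboration, JHEP {\bf 05}, 033 (2020) [arXiv:1911.03947].

\bibitem{NuSea} R.~S.~Towell {\it et al.} [NuSea], Phys. Rev. D {\bf 64}, 052002 (2001).

\bibitem{SeaQuest} J.~Dove {\it et al.} [SeaQuest], Nature {\bf 590}, 561 (2021).

\bibitem{CDDT} M.~Carena, A.~Daleo, B.~A.~Dobrescu and T.~M.~P.~Tait, Phys. Rev. D {\bf 70}, 093009 (2004) [hep-ph/0408098].

\bibitem{HL} X.~Cid Vidal {\it et al.}, CERN Yellow Rep. Monogr. {\bf 7}, 585 (2019) [arXiv:1812.07831].

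\end{thebibliography}

\end{document}
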